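\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sph}{\mathrm{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Realization of rationally elliptic homotopy types]{Realization of rationally elliptic homotopy types in nonnegative and almost nonnegative curvature}
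\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a simply connected space is rationally elliptic with a pure minimal model if and only if its product with some compact Lie group has the rational homotopy type of a compact, simply connected homogeneous space. For almost nonnegative curvature we prove such a stable converse of Bott's conjecture whenever the rational Hurewicz map is injective in even degrees. Without stabilizing, we construct simply connected, almost nonnegatively curved 6--manifolds of infinitely many complex homotopy types. Exactly seven rational homotopy types of simply connected 7--manifolds contain a manifold that is elliptic over every field.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected space $X$ is \emph{rationally elliptic} if both $\pi_*(X)\otimes\Q$ and $\coh^*(X;\Q)$ have finite total dimension. It is \emph{pure} if its minimal model can be written as $(\Lambda V,d)$ with
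\[d(V^{\mathrm{even}})=0\qquad\text{and}\qquad d(V^{\mathrm{odd}})\subset\Lambda V^{\mathrm{even}}.\]
A closed manifold is \emph{almost nonnegatively curved} if for every $\varepsilon>0$ it carries a metric with $\sec\cdot\diam^2\geq-\varepsilon$.

Bott's conjecture, in the form of Grove and Halperin \cite{GH}, predicts rational ellipticity for all closed, simply connected, almost nonnegatively curved manifolds. Homogeneous spaces and biquotients are moreover pure, and Totaro \cite[Question 1]{To} asked whether purity holds for all closed, simply connected manifolds of nonnegative curvature. We are concerned with the converse problem: which rationally elliptic homotopy types actually occur under these curvature conditions?

In the lowest dimensions the answer is known (see \cite{PP} and \cite[Fact 1.1]{He}).

\begin{fact}
Up to dimension five, every closed, simply connected, rationally elliptic manifold has the rational homotopy type of a nonnegatively curved one.
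\end{fact}

Herrmann \cite{He} described the rationally elliptic manifolds of dimensions 6 and 7, and partly those of dimensions 8 and 9. He found infinitely many complex homotopy types in dimension 6 and an infinite family of rational homotopy types $M^7_\sigma$, $\sigma\in\Q^*/(\Q^*)^2$, in dimension 7. Most of these are realized there only by surgery, with no control of curvature.

Our first theorem solves the realization problem for pure spaces in all dimensions, up to a factor which is a Lie group. We write $\simeq_\Q$ for rational homotopy equivalence.

\begin{thm}\label{thm:pure}
For a simply connected space $X$ with finite Betti numbers, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $X$ is rationally elliptic and pure;
\item there are a product $K$ of special unitary groups and a compact, simply connected homogeneous space $M$ with $X\times K\simeq_\Q M$;
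\item there are a compact, simply connected Lie group $K$ and a compact, simply connected biquotient $M$ with $X\times K\simeq_\Q M$.
\end{enumerate}
In particular, if {\rm(a)} holds, then $X\times K$ has the rational homotopy type of a closed, simply connected manifold of nonnegative curvature.
\end{thm}

This is a converse to Cartan's theorem that homogeneous spaces are pure. It shows that Totaro's question cannot be sharpened by any condition that passes from $X\times K$ to $X$: a rational homotopy property of this kind which holds in nonnegative curvature holds for all pure, rationally elliptic spaces.

\begin{cor}\label{cor:low}
Let $M$ be a closed, simply connected, rationally elliptic manifold with $\chi(M)>0$ or $\dim M\leq9$. Then $M\times K$ has the rational homotopy type of a compact homogeneous space for some product $K$ of special unitary groups.
\end{cor}

Almost nonnegatively curved manifolds need not be pure, as Totaro observed using an $\Sph^5$-bundle over $\Sph^3\times\Sph^3$. For this class we can drop the condition on $d(V^{\mathrm{odd}})$ altogether and make the extra factor as highly connected as we like.

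\begin{thm}\label{thm:almost}
Let $X$ be a rationally elliptic space whose Hurewicz map $\pi_{2i}(X)\otimes\Q\to\coh_{2i}(X;\Q)$ is injective for all $i\geq1$. For every $k$ there are a product $S$ of odd-dimensional spheres of dimensions greater than $k$ and a closed, simply connected, almost nonnegatively curved manifold $M$ with $X\times S\simeq_\Q M$.
\end{thm}

The hypothesis is equivalent to $d(V^{\mathrm{even}})=0$ for a suitable choice of generators. It is not automatic, and we do not know whether it can be removed (see Remark~\ref{rem:hurewicz}).

We next ask what can be done without an extra factor. Following the first counterexamples of Fang and Rong \cite{FR} to a finiteness question of Grove, Totaro \cite{To} found nonnegatively curved 6--manifolds with infinitely many rational cohomology rings. His examples are distinguished by an arithmetic invariant. Infinitely many complex cohomology rings were obtained in nonnegative curvature by Herrmann \cite{He13} in dimension 13 and by Dessai \cite{De} in dimension 8. We know of no earlier such family of lower dimension, even in almost nonnegative curvature.

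\begin{thm}\label{thm:six}
There are closed, simply connected, almost nonnegatively curved 6--manifolds $M_a$, $a=3,4,\dots$, whose complex cohomology rings are pairwise non-isomorphic.
\end{thm}

The dimension is the lowest possible, by Gromov's Betti number theorem (see the introduction of \cite{To}). We do not know whether the $M_a$ admit nonnegative curvature.

In dimension seven the situation is different. Call a closed, simply connected manifold $M$ \emph{elliptic} if $\sum_{i\leq m}\dim\coh_i(\Omega M;\F)$ grows at most polynomially in $m$ for every field $\F$. The strong form of Bott's conjecture asserts that nonnegative curvature implies this property. Paternain and Petean \cite{PP} determined the elliptic manifolds of dimensions four and five.

\begin{thm}\label{thm:seven}
A closed, simply connected, elliptic 7--manifold has the rational homotopy type of one of
\begin{gather*}
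\Sph^7,\quad\Sph^2\times\Sph^5,\quad\CP^2\times\Sph^3,\quad\Sph^3\times\Sph^4,\quad N^7,\\
\Sph^2\times\Sph^2\times\Sph^3,\quad(\CP^2\#\CP^2)\times\Sph^3.
\end{gather*}
Each of these seven manifolds is elliptic and admits nonnegative curvature.
\end{thm}

Here $N^7$ is the non-formal homogeneous space $\SU(2)^3/\T^2$ of \cite[Theorem 1.6]{He}. Thus the converse of the strong conjecture holds in dimension seven up to rational homotopy equivalence. On the other hand, for $\sigma\neq[\pm1]$ the type $M^7_\sigma$ contains no elliptic manifold. If the strong conjecture is true, the factor $K$ is therefore needed to realize these types in nonnegative curvature.

Section~\ref{sec:prelim} collects what we need about models, bundles, curvature and loop space homology. Theorems~\ref{thm:pure} and~\ref{thm:almost} are proven in Section~\ref{sec:general}, Theorem~\ref{thm:six} in Section~\ref{sec:six} and Theorem~\ref{thm:seven} in Section~\ref{sec:seven}.

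\section{Preliminaries}\label{sec:prelim}

\subsection{Rational homotopy theory}
Our notation is that of \cite{FHT} and \cite{FOT}, where the following facts can be found.

\subsubsection{Models of bundles}\label{sub:models}
Let $C$ be a Sullivan model of a closed, simply connected manifold $Y$. The sphere bundle of a complex vector bundle $E\to Y$ of rank $b$ has the model $C\otimes\Lambda(y)$ with $|y|=2b-1$. Here $dy$ may be any cocycle representing $\lambda c_b(E)$ for some $\lambda\in\Q^*$. Likewise, consider a principal bundle over $Y$ whose group is a product of circles and special unitary groups. It has a model obtained from $C$ by adding one odd generator for $c_1$ of each circle factor and one for each of $c_2,\dots,c_m$ of each factor $\SU(m)$, the differentials representing these classes.

\subsubsection{Pure models}\label{sub:pure}
A compact, simply connected biquotient is rationally elliptic and pure (see also \cite{AGZ}). A rationally elliptic space with positive Euler characteristic, or equivalently with $\dim V^{\mathrm{even}}=\dim V^{\mathrm{odd}}$, is pure \cite[Proposition 32.10]{FHT}. If the rational cohomology of a space is the quotient of an evenly graded polynomial ring by a regular sequence, then the Koszul complex of this sequence is a Sullivan model of the space.

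\subsubsection{The Hurewicz map}\label{sub:hurewicz}
The rational Hurewicz map is dual to the map $\coh^+(\Lambda V,d)\to V$ which takes the linear part of a cocycle. It is therefore injective in even degrees if and only if the even generators of the minimal model can be chosen to be closed.

\subsection{Vector bundles}
That characteristic classes can be prescribed up to multiples is well known, compare \cite{BK}. We include a proof of the version we use.

\begin{lem}\label{lem:chern}
Let $Y$ be a finite complex, $b\geq1$ and $u\in\coh^{2b}(Y;\Q)$. There is a complex vector bundle $E\to Y$ of rank $b$ such that $c_i(E)=0$ in $\coh^{2i}(Y;\Z)$ for $0<i<b$, and $c_b(E)=\lambda u$ in $\coh^{2b}(Y;\Q)$ for some $\lambda\in\Q^*$.
\end{lem}

\begin{proof}
Let $L=K(\Z,2b)$, and let $\mu_m\colon L\to L$ be multiplication by $m\geq1$. The telescope of $\mu_2,\mu_3,\dots$ is $K(\Q,2b)$, which has no reduced homology mod $p$. As $L$ has finite type, each group $\coh^j(L;\Z/p)$ with $j>0$ is annihilated by some $\mu_m^*$. By induction on the order, the same holds for any finite abelian coefficient group.

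Let $P_j$ be the Postnikov sections of $\BU(b)$. We have $\pi_{2b}(\BU(b))\cong\Z$, and $c_b$ is nonzero on a generator. Hence the fibre inclusion $L\to P_{2b}$ pulls $c_b$ back to a nonzero multiple of the fundamental class. It pulls the lower Chern classes back to zero for degree reasons. The groups $\pi_j(\BU(b))$ with $j>2b$ are finite. So, after composing with a suitable $\mu_m$ at each step, we can lift this map to $P_j$ for some $j>\max(2b,\dim Y)$. Now compose with a map $Y\to L$ representing a nonzero integer multiple of $u$, and lift the result to $\BU(b)$.
\end{proof}

The next lemma is the device used for the stable converse soul question in \cite{GZ}.

\begin{lem}\label{lem:homogeneous}
Let $G$ be a product of unitary groups, $H\subset G$ a closed, connected subgroup of maximal rank and $E\to G/H$ a complex vector bundle of rank $b$ with $c_1(E)=0$. Then $E$ is stably isomorphic to $G\times_\rho\C^m$ for some $\rho\colon H\to\SU(m)$ with $m\geq b$.
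\end{lem}

\begin{proof}
Since $\pi_1(G)$ is torsion free and $H$ is connected of maximal rank, the map from the representation ring of $H$ to the complex K-theory of $G/H$ is surjective (see \cite{Pi} and \cite{GZ}). Write the class of $E$ as the image of $\rho_+-\rho_-$. There is a representation $\rho'$ such that $\rho_-\oplus\rho'$ extends to $G$ and thus defines a trivial bundle. So the bundle of $\rho_0=\rho_+\oplus\rho'$ is stably isomorphic to $E$. The line bundle of $\det\rho_0$ is trivial because $c_1(E)=0$. Let $\rho$ be the sum of $\rho_0$, $(\det\rho_0)^{-1}$ and a trivial representation of rank $b$.
\end{proof}

\subsection{Curvature}\label{sub:curvature}
Riemannian submersions do not decrease the curvature of horizontal planes. In particular, biquotients admit nonnegative curvature. By a theorem of Fukaya and Yamaguchi \cite[Theorem 0.18]{FY}, a fibre bundle over an almost nonnegatively curved manifold is almost nonnegatively curved, provided that its structure group is a compact Lie group preserving a nonnegatively curved metric on the closed fibre. We also need the following equivariant case of their argument.

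\begin{lem}\label{lem:equivariant}
Let $P\to W$ be a principal bundle with compact structure group over a closed, nonnegatively curved manifold. Suppose that a torus $T$ acts freely on $P$ by bundle automorphisms which cover isometries of $W$. Then $P/T$ is almost nonnegatively curved.
\end{lem}

\begin{proof}
Choose a $T$-invariant connection form $\theta$ with curvature $\Omega$ and a bi-invariant metric on the structure group. The metrics $g_\varepsilon=g_W+\varepsilon^2|\theta|^2$, $0<\varepsilon\leq1$, are $T$-invariant, have bounded diameter and have totally geodesic fibres. Let $X+U$, $Y+V$ be an orthonormal pair, split into horizontal and vertical parts, and put $u=\varepsilon\theta(U)$, $v=\varepsilon\theta(V)$. By O'Neill's formulas \cite[Chapter 9]{Be}, the curvature of the plane they span is
\[R^W(X,Y,Y,X)+\frac{|[u,v]|^2}{4\varepsilon^2}+c\,\langle\Omega(X,Y),[u,v]\rangle+O(\varepsilon),\]
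with a universal constant $c$ and a uniform error term. The first term is nonnegative, and the sum of the next two is at least $-c^2\varepsilon^2|\Omega(X,Y)|^2$. So $\sec(g_\varepsilon)\geq-C\varepsilon$ with $C$ independent of $\varepsilon$. This bound and the diameter bound pass to $P/T$.
\end{proof}

\subsection{Loop space homology}\label{sub:loop}
Let $M$ be a simply connected finite complex, $\F=\F_p$ and $R=\coh_*(\Omega M;\F)$. The \emph{depth} of the Hopf algebra $R$ is the least $s$ with $\Ext^s_R(\F,R)\neq0$. We use the following results.
\begin{enumerate}[label=(\roman*)]
\item We have $\depth R\leq\cat M$. If equality holds, this number is also the global dimension of $R$ \cite[Theorem A]{FHLT}.
\item If $R$, which has finite depth by (i), grows polynomially, then it is a finitely generated module over a central sub Hopf algebra which is a polynomial algebra on finitely many generators \cite{FHT91}.
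\item $R$ is free over each of its sub Hopf algebras, and a finite-dimensional connected Hopf algebra is a Frobenius algebra (see \cite{MM} and \cite{LS}).
\item There is the Milnor--Moore spectral sequence with $E^2_{s,t}=\Tor^R_{s,t}(\F,\F)$, converging to $\coh_{s+t}(M;\F)$.
\end{enumerate}

\section{Manifolds of arbitrary dimension}\label{sec:general}

\subsection{A model over a product of Grassmannians}
Let $X$ be a rationally elliptic space whose minimal model $(\Lambda V,d)$ has closed even generators $x_1,\dots,x_q$ of degrees $2a_1,\dots,2a_q$. Order the odd generators $y_1,\dots,y_r$ by degree. Then $|y_j|\geq3$, and by minimality
\[dy_j\in\Lambda(x_1,\dots,x_q,y_1,\dots,y_{j-1}).\]
Let $k\geq2$ be such that $\coh^{>k}(X;\Q)=0$, and choose $N$ with $N-a_i\geq k$ for all $i$. Consider the product of complex Grassmannians
\[Z=G/H,\qquad G=\U(N)^q,\qquad H=\prod_{i=1}^q\U(a_i)\times\U(N-a_i).\]
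Let $c_{i1},\dots,c_{ia_i}$ be the Chern classes of the tautological bundle $\gamma_i$ of the $i$-th factor, and let $h_{il}$ be the component of degree $2l$ of the power series $(1+c_{i1}+\dots+c_{ia_i})^{-1}$. The cohomology of $Z$ is the polynomial ring on the $c_{ij}$ modulo the regular sequence of the $h_{il}$ with $N-a_i<l\leq N$. So $Z$ has the model
\[B=\Lambda(c_{ij},w_{il}),\qquad dc_{ij}=0,\quad dw_{il}=h_{il}.\]
We identify $x_i$ with the top Chern class $c_{ia_i}$ and define
\[A=B\otimes\Lambda(t_{ij}: 1\leq j<a_i)\otimes\Lambda(y_1,\dots,y_r),\]
where $dt_{ij}=c_{ij}$ and the $dy_j$ are the same as in $\Lambda V$.

\begin{lem}\label{lem:split}
The algebra $A$ is a Sullivan model of $X\times S$, where $S$ is a product of odd-dimensional spheres of dimensions greater than $k$.
\end{lem}

\begin{proof}
The algebra $C=\Lambda(c_{ij},t_{ij}: j<a_i)$ is contractible, and $A$ arises from the tensor product of differential algebras $\Lambda V\otimes C$ by adjoining the $w_{il}$. Each $h_{il}$ is a cocycle of $\Lambda V\otimes C$ of degree greater than $k$. Since $\coh^*(\Lambda V\otimes C)=\coh^*(X;\Q)$, we have $h_{il}=dg_{il}$ for some $g_{il}\in\Lambda V\otimes C$. With $w'_{il}=w_{il}-g_{il}$ we get
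\[A\cong(\Lambda V,d)\otimes C\otimes(\Lambda(w'_{il}),0),\]
and $|w'_{il}|=2l-1>k$.
\end{proof}

Let $Z'\to Z$ be the principal torus bundle given by the line bundles $\det\gamma_i$ with $a_i\geq2$. Their Chern classes $c_{i1}$ are part of a basis of $\coh^2(Z;\Z)$, so $Z'$ is simply connected. A model of $Z'$ is the subalgebra of $A$ generated by $B$ and the $t_{i1}$. We call the $t_{ij}$ with $j\geq2$ and the $y_j$ the \emph{remaining generators}. All of them have odd degree at least three.

\subsection{Almost nonnegative curvature (proof of Theorem~\ref{thm:almost})}
By Section~\ref{sub:hurewicz} the above construction applies to $X$, and we may increase $k$. We adjoin the remaining generators one at a time, first the $t_{ij}$ and then $y_1,\dots,y_r$.

Suppose that the algebra obtained so far is a model of a closed, simply connected manifold $Y$, as is the case at the start with $Y=Z'$. Let $v$ be the next generator, of degree $2b-1$. Then $dv$ is a cocycle of this model. Apply Lemma~\ref{lem:chern} to its class in $\coh^{2b}(Y;\Q)$. The sphere bundle of the resulting vector bundle is simply connected because $b\geq2$. By Section~\ref{sub:models}, its model is obtained by adjoining $v$.

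In the end we get a closed, simply connected manifold $M$ with model $A$. By Lemma~\ref{lem:split} we have $M\simeq_\Q X\times S$. Since $M$ is an iterated linear sphere bundle over the homogeneous space $Z'$, it is almost nonnegatively curved by the theorem of Fukaya and Yamaguchi.\qed

\begin{rem}\label{rem:hurewicz}
Consider the minimal Sullivan algebra on generators $x_2$, $y_3$, $x_4$, $z_3$, $z_5$, $z_7$, indexed by degree, with $dx_2=dy_3=0$ and
\[dx_4=y_3x_2,\quad dz_3=x_2^2,\quad dz_5=x_2x_4+y_3z_3,\quad dz_7=x_4^2+2y_3z_5.\]
It models a fibration over $\Sph^3$ whose fibre is rationally an $\Sph^5$-bundle over $\Sph^2\times\Sph^4$. So it is rationally elliptic of formal dimension 14. Its Hurewicz map vanishes on $\pi_4\otimes\Q\cong\Q$. We do not know whether this space is a rational factor of an almost nonnegatively curved manifold. Our construction cannot produce it, because injectivity of the Hurewicz map in even degrees passes from the base to the total space of a bundle of odd-dimensional spheres.
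\end{rem}

\subsection{Nonnegative curvature (proof of Theorem~\ref{thm:pure} and Corollary~\ref{cor:low})}
We first note that purity survives the cancellation of an odd-dimensional sphere.

\begin{lem}\label{lem:cancel}
Let $D$ be a simply connected minimal Sullivan algebra and $z$ a closed generator of odd degree at least three. If $D\otimes\Lambda(z)$ is isomorphic to a pure minimal Sullivan algebra, then so is $D$.
\end{lem}

\begin{proof}
Identify $D\otimes\Lambda(z)$ with a pure algebra $(\Lambda U,d)$. The linear part $u\in U^{\mathrm{odd}}$ of $z$ is nonzero. Let $U'$ be a graded complement of $\Q u$ in $U$. It contains $U^{\mathrm{even}}$, so $\Lambda U'$ is closed under $d$ and pure. The element $z-u$ involves only generators of lower degree and thus lies in $\Lambda U'$. Hence $\Lambda U=\Lambda U'\otimes\Lambda(z)$ and $D\cong\Lambda U/(z)\cong\Lambda U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
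Clearly (b) implies (c). If (c) holds, then $X\times K$ is rationally elliptic and pure by Section~\ref{sub:pure}. As $K$ is rationally a product of odd-dimensional spheres, Lemma~\ref{lem:cancel} gives (a).

Now assume (a), and form $A$ from a pure minimal model of $X$. For each remaining generator $v$, of degree $2b-1\geq3$, the cocycle $dv$ is a polynomial in the $c_{ij}$. It therefore defines a class on $Z$ itself. By Lemmas~\ref{lem:chern} and~\ref{lem:homogeneous} there is a representation $\rho_v\colon H\to\SU(m_v)$, $m_v\geq b$, whose bundle has total rational Chern class $1+\lambda_v[dv]$ with $\lambda_v\in\Q^*$. The $\rho_v$, together with the characters defining $Z'$, form a homomorphism
\[\rho\colon H\to\Gamma=\T^s\times\prod_v\SU(m_v).\]
Let $P=G\times_\rho\Gamma$ be the associated principal bundle over $Z$. The compact group $G\times\Gamma$ acts transitively on $P$. Moreover, $P$ fibres over $Z'$ with simply connected fibre, so it is simply connected.

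We compute a model of $P$ by Section~\ref{sub:models}. The torus contributes the generators $t_{i1}$. The factor $\SU(m_v)$ contributes $v$, for the Chern class $c_b$, and closed generators of odd degree at least three for the other Chern classes. By Lemma~\ref{lem:split} it follows that
\[P\simeq_\Q X\times\Sph^{2n_1-1}\times\dots\times\Sph^{2n_e-1}\]
for some $n_1,\dots,n_e\geq2$. Since $\Sph^{2n-1}\times\SU(n-1)\simeq_\Q\SU(n)$, statement (b) holds with $M=P\times\prod_i\SU(n_i-1)$ and $K=\prod_i\SU(n_i)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
We have to show that $M$ is pure. For $\chi(M)>0$ see Section~\ref{sub:pure}. Otherwise $\chi(M)=0$ and $\dim M\leq9$. By the lists in \cite[Fact 1.1 and Sections 3--5]{He}, one of three cases occurs. Either $M$ is rationally a product of odd-dimensional spheres and a rationally elliptic space of positive Euler characteristic, or its minimal model is generated in degrees two and three, or this model is $\Lambda(x_1,x_2,y_1,y_2,z)$ with $|x_i|=2$, $dy_1=x_1x_2$, $dy_2=x_1^2$ and $dz=x_2^3$. In each case $M$ is pure.
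\end{proof}

\section{Six-dimensional manifolds}\label{sec:six}

Totaro's 6--manifolds are quotients of $(\Sph^3)^3$ by free linear actions of $\T^3$. We start with a linear action which is not free and alter it over a neighbourhood of one orbit in $\Sph^3\times\Sph^3$.

\subsection{The manifolds $M_a$}
Fix an integer $a\geq3$. Let $T=\T^3$ act on $W=\Sph^3\times\Sph^3\subset\C^2\times\C^2$ by
\[(t_1,t_2,t_3).((p_1,p_2),(q_1,q_2))=((t_1p_1,\,t_3p_2),(t_2q_1,\,t_1^{a+1}t_2^at_3\,q_2)).\]
Every point of $W$ satisfies at least one of the four conditions in Table~\ref{tab:isotropy}. Its isotropy group then lies in the circle $S_i$ whose primitive generating vector $v_i\in\Z^3$ is given there. Each $S_i$ fixes the points at which the other two coordinates vanish.

\begin{table}[ht]
\caption{Isotropy circles, and weights of two characters on them}\label{tab:isotropy}
\begin{tabular}{cllrr}\toprule
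$i$&condition&$v_i$&$t_1t_2$&$t_3$\\\midrule
0&$p_1q_1\neq0$&$(0,0,1)$&$0$&$1$\\
1&$p_2q_1\neq0$&$(1,0,0)$&$1$&$0$\\
2&$p_1q_2\neq0$&$(0,1,-a)$&$1$&$-a$\\
3&$p_2q_2\neq0$&$(a,-a-1,0)$&$-1$&$0$\\\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:free}
There is a $T$-equivariant principal $\SU(2)$-bundle $P_a\to W$ such that $T$ acts freely on $P_a$.
\end{lem}

\begin{proof}
The set $O=\{p_2=q_2=0\}$ is a single orbit. Its isotropy group $S_0$ acts on the normal space $\C^2$ by scalar multiplication. Let $D$ be a closed, invariant tubular neighbourhood of $O$, and let $W'$ be the closure of $W\setminus D$. Then $T$ acts freely on $\partial D$ with quotient $\Sph^2$.

Lift the action to $D\times\SU(2)$ using left multiplication by $\diag(t_3,t_3^{-1})$, and to $W'\times\SU(2)$ using left multiplication by $\diag(t_1t_2,(t_1t_2)^{-1})$. The isotropy groups in $D$ lie in $S_0$, on which $t_3$ is injective. Those in $W'$ lie in $S_1$, $S_2$ or $S_3$, on which $t_1t_2$ is injective. So both lifted actions are free.

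Equivariant principal $\SU(2)$-bundles over $\partial D$ correspond to principal $\SU(2)$-bundles over $\partial D/T=\Sph^2$, and these are all trivial. Hence the two bundles are equivariantly isomorphic over $\partial D$, and we obtain $P_a$ by gluing them.
\end{proof}

Let $M_a=P_a/T$. This is a closed 6--manifold. It is simply connected because $P_a$ is, and it is almost nonnegatively curved by Lemma~\ref{lem:equivariant}.

\subsection{The cohomology rings (proof of Theorem~\ref{thm:six})}

\begin{lem}\label{lem:ring}
With generators of degree two,
\[\coh^*(M_a;\Q)\cong\Q[\xi,\eta,\zeta]/\big(\xi^2-\zeta^2,\ \eta^2-\zeta^2,\ (\xi+\alpha\zeta)(\eta+\beta\zeta)\big),\]
where
\[\alpha=\frac{(a+1)^2+1}{(a+1)^2-1}\qquad\text{and}\qquad\beta=\frac{a^2+1}{a^2-1}.\]
\end{lem}

\begin{proof}
Let $x,y,z\in\coh^2(\mathrm{B}T;\Q)$ correspond to $t_1,t_2,t_3$, and put $w=(a+1)x+ay+z$. The equivariant Euler classes $xz$ and $yw$ of the two copies of $\C^2$ are coprime. So the Gysin sequence gives $\coh^*_T(W;\Q)=\Q[x,y,z]/(xz,yw)$.

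Let $Q$ be a quadratic form representing minus the equivariant second Chern class of $P_a$. Over a fixed point of $S_i$, this circle acts on the associated rank two vector bundle with weights $1$ and $-1$. Therefore $Q(v_i)=1$ for $i=0,\dots,3$. The conics $xz=0$ and $yw=0$ meet exactly in the four points $[v_i]\in\CP^2$, no three of which are collinear. These values thus determine $Q$ modulo $xz$ and $yw$. Substituting the $v_i$ shows that we may take
\[Q=\Big(z+\frac{x}{a+1}\Big)\Big(w-\frac{y}{a}\Big).\]
The forms $xz$, $yw$ and $Q$ have no common zero in $\CP^2$, so they are a regular sequence. Since $T$ acts freely on $P_a$, another Gysin sequence yields
\[\coh^*(M_a;\Q)=\coh^*_T(P_a;\Q)=\Q[x,y,z]/(xz,yw,Q).\]

Now let $\xi=z-(a+1)x$, $\eta=w+ay$ and $\zeta=z+(a+1)x=w-ay$. Then $\xi^2-\zeta^2=-4(a+1)xz$ and $\eta^2-\zeta^2=4ayw$. The two factors of $Q$ are
\[\frac{\zeta+\xi}{2}+\frac{\zeta-\xi}{2(a+1)^2}\qquad\text{and}\qquad\frac{\eta+\zeta}{2}-\frac{\eta-\zeta}{2a^2},\]
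which are nonzero multiples of $\xi+\alpha\zeta$ and $\eta+\beta\zeta$.
\end{proof}

To tell these rings apart we use, as Totaro does in \cite{To}, the curve of degenerate quadratic relations. For his examples this curve is nodal. For ours it has genus one.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
The kernel of $\mathrm{Sym}^2\coh^2(M_a;\C)\to\coh^4(M_a;\C)$ consists of the forms
\[\lambda(\xi^2-\zeta^2)+\mu(\eta^2-\zeta^2)+2\nu(\xi+\alpha\zeta)(\eta+\beta\zeta).\]
The degenerate ones form a plane curve whose isomorphism class depends only on the ring $\coh^*(M_a;\C)$. With $\alpha'=\alpha^2-1$ and $\beta'=\beta^2-1$, it is the zero set of
\[\det\begin{pmatrix}\lambda&\nu&\beta\nu\\ \nu&\mu&\alpha\nu\\ \beta\nu&\alpha\nu&2\alpha\beta\nu-\lambda-\mu\end{pmatrix}
=-(\alpha'\lambda+\beta'\mu)\nu^2+2\alpha\beta\lambda\mu\nu-\lambda\mu(\lambda+\mu).\]
As a polynomial in $\nu$, this has coprime coefficients. Using $\alpha^2\beta^2=(\alpha'+1)(\beta'+1)$, we find that its discriminant is
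\[-4\lambda\mu(\alpha'\lambda-\mu)(\lambda-\beta'\mu).\]
In the coordinate $\beta'\mu/\lambda$ on $\CP^1$, the zeros of the discriminant are $0$, $\infty$, $1$ and
\[\kappa_a=\alpha'\beta'=\frac{4(a+1)^2}{a^2(a+2)^2}\cdot\frac{4a^2}{(a-1)^2(a+1)^2}=\frac{16}{(a-1)^2(a+2)^2}.\]
For $a\geq3$ we have $0<\kappa_a<\frac12$, so these four points are distinct. The curve is therefore irreducible and birational to the elliptic curve with Legendre parameter $\kappa_a$.

Two Legendre parameters give isomorphic curves only if they lie in the same orbit of the group generated by $\kappa\mapsto1-\kappa$ and $\kappa\mapsto1/\kappa$. Such an orbit meets the interval $(0,\frac12)$ at most once. Since $\kappa_a$ is strictly decreasing in $a$, the rings $\coh^*(M_a;\C)$ are pairwise non-isomorphic.
\end{proof}

\section{Seven-dimensional manifolds}\label{sec:seven}

By \cite[Theorem 1.6]{He}, a closed, simply connected, rationally elliptic 7--manifold has the rational homotopy type of one of the first five manifolds in Theorem~\ref{thm:seven} or of some $M^7_\sigma$. The minimal model of $M^7_\sigma$ has two generators of degree two and three of degree three. Its Betti numbers in degrees two, three and four are $2$, $1$ and $1$. The parameter $\sigma\in\Q^*/(\Q^*)^2$ is the determinant of the cup product form $\coh^2\times\coh^2\to\coh^4\cong\Q$, and the last two manifolds in Theorem~\ref{thm:seven} have $\sigma=[-1]$ and $\sigma=[1]$ (see \cite[Section 4]{He}).

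In the next two lemmas, $M$ is a closed, simply connected, elliptic 7--manifold with $M\simeq_\Q M^7_\sigma$. For a prime $p$ we write $\F=\F_p$, $R=\coh_*(\Omega M;\F)$ and $\Tor_{s,t}=\Tor^R_{s,t}(\F,\F)$. Items (i)--(iv) refer to Section~\ref{sub:loop}.

\begin{lem}\label{lem:regular}
For every prime $p$, the algebra $R$ has global dimension three, and
\[\dim\coh_2(M;\F)=2,\qquad\dim\Tor_{2,2}=\dim\coh_4(M;\F).\]
\end{lem}

\begin{proof}
By (ii) and (iii), $R$ is free of finite rank over a central polynomial sub Hopf algebra $R_0$ on, say, $m$ generators. In particular, $R$ is noetherian and its Hilbert series has a pole of order $m$ at $1$. Let $\bar R=R\otimes_{R_0}\F$. Then $\Ext^*_{R_0}(\F,R)$ is a copy of $\bar R$ in cohomological degree $m$. As $\bar R$ is a Frobenius algebra, the change of rings spectral sequence shows that $\Ext^*_R(\F,R)$ is one-dimensional and lies in degree $m$. So $\depth R=m$.

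We have $\dim R_i\geq\dim\coh_i(\Omega M;\Q)$, and the rational loop space homology has Hilbert series $(1+\tau)^2/(1-\tau^2)^3$. Hence $m\geq3$. On the other hand $\cat M\leq3$, because $M$ is simply connected of dimension seven. By (i) it follows that $m=3$ and that $R$ has global dimension three.

The dual of the minimal free resolution of $\F$ is then again a minimal free resolution of $\F$, up to a shift. So there is an $\ell$ with
\[\dim\Tor_{s,t}=\dim\Tor_{3-s,\ell-t}\]
for all $s$ and $t$. Since $\Tor_{s,t}=0$ for $t<s$, we get $\Tor_{1,t}=0$ for $t>\ell-2$ and $\Tor_{2,t}=0$ for $t>\ell-1$. Moreover, $\Tor_{3,*}=\Tor_{3,\ell}\cong\F$. The only differential in (iv) which could be nonzero is $\Tor_{3,\ell}\to\Tor_{1,\ell+1}$, and its target vanishes. So the spectral sequence collapses, and comparing top degrees gives $\ell=4$.

It follows that $\Tor_{1,3}=0$, and therefore $\dim\Tor_{2,2}=\dim\coh_4(M;\F)$. Let $b=\dim\Tor_{1,1}=\dim\coh_2(M;\F)$. The contributions of $\Tor_{1,2}$ and $\Tor_{2,2}$ to the reciprocal of the Hilbert series of $R$ cancel, so this reciprocal is
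\[1-b\tau+b\tau^3-\tau^4=(1-\tau^2)(1-b\tau+\tau^2).\]
It has a triple zero at $1$, which forces $b=2$.
\end{proof}

As this holds for all primes, $\coh_2(M;\Z)\cong\Z^2$. Consequently $\coh_4(M;\Z)\cong\coh^3(M;\Z)\cong\Z$. Let $e$ be a generator of this group.

\begin{lem}\label{lem:unimodular}
The form $\varphi(u,v)=\langle u\cup v,e\rangle$ on $\coh^2(M;\Z)$ is unimodular.
\end{lem}

\begin{proof}
Fix a prime $p$, and identify $\coh_2(M;\F)$ with $R_1$ by transgression. In the Serre spectral sequence of the path fibration we have $E^3_{2,1}=E^\infty_{2,1}=0$. Hence the sequence
\[\coh_4(M;\F)\xrightarrow{\ \Delta\ }R_1\otimes R_1\longrightarrow R_2\]
is exact. Up to sign, $\Delta$ is dual to the cup product and the second map is the multiplication of $R$. The kernel of the latter is $\Tor_{2,2}$. By Lemma~\ref{lem:regular}, $\Delta$ is therefore injective. So the reduction of $\varphi$ mod $p$, which is $\pm\Delta(e)$, is a nonzero symmetric tensor in the kernel of the multiplication.

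Suppose that $p$ divides $\det\varphi$. Then this tensor has rank one, so it is a nonzero multiple of $\omega\otimes\omega$ for some $0\neq\omega\in R_1$. Thus $\omega^2=0$. Since $\omega$ is primitive, it generates a sub Hopf algebra $\F[\omega]/(\omega^2)$, over which $R$ is free by (iii). The minimal resolution of $\F$ over $R$ then restricts to a free resolution of finite length over $\F[\omega]/(\omega^2)$. No such resolution exists. Hence $\det\varphi=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
An elliptic manifold is rationally elliptic, so Herrmann's classification applies. If $M\simeq_\Q M^7_\sigma$, then $\sigma=[\det\varphi]=[\pm1]$ by Lemma~\ref{lem:unimodular}. This gives the list.

Conversely, each of the seven manifolds is the quotient of a product $W$ of simply connected round spheres by a free isometric action of a torus $T$, possibly trivial. For $\CP^2\#\CP^2$ see \cite{To02}. Such a quotient is nonnegatively curved. Its loop space is homotopy equivalent to $T\times\Omega W$, so it is elliptic.
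\end{proof}

\end{document}
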